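\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\proof}{\noindent {\it Proof.}\ }
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\qmq}[1]{\quad \mbox{#1} \quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{{\bf\Large A Berry Esseen Theorem for Minimal Spanning Acycles and Matroid Bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{AMS subject classifications: Primary: 60F05, 60C05. Secondary: 05B35, 05E45.}
\footnotetext{Key words and phrases: Normal approximation, Stein's method, monotone coupling, minimal spanning acycle, matroid, Betti number.}

\begin{abstract}
Give the $d$-dimensional faces of the complete complex on $n$ vertices independent uniform weights, and let $Y$ be the least total weight of a spanning acycle, the $d$-dimensional analog of a spanning tree. With $\mu=EY$, $\sigma^2=\Var(Y)$ and $Z$ standard normal, we prove that
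$$
\sup_{z \in \mathbb{R}} \left|P\left( \frac{Y-\mu}{\sigma} \le z \right)-P(Z \le z)\right| \le 1056 {n-1 \choose d}^{-1/2}
\qmq{for all $n>d \ge 1$}
$$
over every coefficient field, which extends Janson's central limit theorem for the minimal spanning tree to all dimensions and supplies a rate. The inequality is a special case of one that holds for the minimal basis of an arbitrary matroid. For exponential weights the general bound tends to zero exactly when $Y$ is asymptotically normal. We also deduce a central limit theorem for the $(d-1)$st rational Betti number of the Linial--Meshulam complex at every density $c/n$ other than the critical one. The proofs use Stein's method with a monotone coupling, in which one weight is lowered and the minimal basis changes by a single interchange. The variance terms that arise are controlled by a symmetric matrix, furnished by the exchange axiom, whose row sums are standard exponential variables in every matroid.
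\end{abstract}

\section{Introduction}
The question studied here comes from stochastic topology, where one asks how long the holes of a growing random complex survive. Begin with all faces of dimension less than $d$ on $n$ vertices, and let each of the ${n \choose d+1}$ faces of dimension $d$ arrive at an independent uniform time in $[0,1]$. The complex present at time $q$ is the Linial--Meshulam complex $X_d(n,q)$, introduced for $d=2$ in [\ref{LM}]. Over a field $\mathbb{F}$, a spanning acycle is a set of $d$-faces whose boundaries form a basis for the reduced $(d-1)$-cycles; see [\ref{Kal}]. It was shown in [\ref{HS}] that the total lifetime of the $(d-1)$-dimensional homology classes is the minimal weight of a spanning acycle, with arrival times as weights. When $d=1$ this is the weight of the minimal spanning tree of the complete graph.

More generally, let $M$ be a loopless matroid on a finite set $S$, with rank function $\rk$, closure operator $\cl$ and rank $r=\rk(S) \ge 1$; see [\ref{Ox}] for terminology. Given independent, identically distributed continuous weights $X_i \ge 0$, $i \in S$, let ${\cal B}$ be the basis of least total weight, and set
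\begin{equation} \label{def:Y}
Y=\sum_{i \in {\cal B}}X_i, \qquad p_i=P(i \in {\cal B}) \qmq{and}
L=\frac{\left(\sum_{i \in S} p_i^5\right)^{1/2}}{\sum_{i \in S} p_i^3}.
\end{equation}
The greedy algorithm finds ${\cal B}$ from the order of the weights alone, so the $p_i$, which sum to $r$, depend only on $M$. We call $M$ transitive if its automorphisms act transitively on $S$. The strength of $M$ is
\begin{equation} \label{def:kappa}
\kappa=\min_{F \subset S:\, \rk(F)<r} \frac{|S \setminus F|}{r-\rk(F)}.
\end{equation}

For the complete graph with uniform weights, Frieze [\ref{Fr}] proved that $EY \rightarrow \zeta(3)$, and Janson [\ref{Ja}] that $Y$ is asymptotically normal. Chatterjee and Sen [\ref{CS}] applied Stein's method to minimal spanning trees of lattice boxes, for a broad class of weight distributions, and obtained bounds that decay as a small power of the side length. These arguments rely on the component structure of random graphs or on percolation estimates. For $d \ge 2$ and real coefficients, the order $n^{d-1}$ of $EY$ was found in [\ref{HS}] and the limiting constant in [\ref{HK}]. The largest weights in the minimal acycle have a Poisson limit by [\ref{STY}]. The normal approximation bounds of [\ref{KTY}] cover local statistics of the weighted complex, such as the sum of nearest face weights. To our knowledge the limit law of $Y$ itself has remained open for every $d \ge 2$. One obstacle is that the set of faces spanned by $X_d(n,c/n)$ grows discontinuously at a critical value of $c$, as shown in [\ref{LP}].

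The following theorem settles the question, and needs no information on that transition. For a variable $V$ with finite positive variance we write
$$
d_K(V)=\sup_{z \in \mathbb{R}}\left|P\left(\frac{V-EV}{\sqrt{\Var(V)}} \le z\right)-P(Z \le z)\right|,
$$
where $Z$, here and below, is standard normal.

\begin{theorem} \label{thm:main}
Let $M$ be any loopless matroid of rank $r \ge 1$, with weights that are either standard exponential or uniform on $[0,1]$, and let $\sigma^2=\Var(Y)$. Then
\begin{equation} \label{main:bound}
\frac{1}{24}\sum_{i \in S}p_i^3 \le \sigma^2 \le \sum_{i \in S}p_i^3
\qmq{and} d_K(Y) \le 1056\, L,
\end{equation}
and for exponential weights $24$ and $1056$ may be replaced by $3$ and $132$. If $M$ is transitive then $L=r^{-1/2}$, and in general
\begin{equation} \label{main:L}
L \le \frac{11}{\kappa \sigma} \qmq{and} L \le \frac{11\,|S|}{\kappa\, r^{3/2}}.
\end{equation}
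For any sequence of matroids with exponential weights, the three conditions
\begin{equation} \label{main:equiv}
d_K(Y) \rightarrow 0, \qquad L \rightarrow 0 \qmq{and} \kappa \sigma \rightarrow \infty
\end{equation}
are equivalent.
\end{theorem}

\begin{corollary} \label{cor:acycle}
Let the weights be standard exponential or uniform on $[0,1]$.
\begin{enumerate}
\item For all $n>d \ge 1$ and every field, the weight $Y$ of the minimal spanning acycle satisfies
$$
d_K(Y) \le 1056{n-1 \choose d}^{-1/2} \qmq{and}
\frac{1}{24} \le \frac{n^2\,\Var(Y)}{(d+1)^2 {n-1 \choose d}} \le 1.
$$
\item For a connected loopless graph on $n \ge 2$ vertices with average degree $\bar{d}$ and edge connectivity $\lambda$, the minimal spanning tree satisfies (\ref{main:bound}) with $L \le 22\,\bar{d}/(\lambda \sqrt{n-1})$.
\end{enumerate}
\end{corollary}

The second part gives the rate $n^{-1/2}$ in the number of vertices for complete graphs, for hypercubes, and for all connected graphs of bounded degree, lattice boxes among them. The order $r^{-1/2}$ cannot be improved over the class of transitive matroids, since for the free matroid with exponential weights $Y$ has the gamma distribution with shape $r$.

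The same bound also yields a result on the homology at a fixed time. Let $s_n(c)$ be the probability that the boundary of a given $d$-face is spanned, over $\mathbb{F}$, by the boundaries of the $d$-faces of $X_d(n,c/n)$. For $d \ge 2$ the critical constant of [\ref{LP}] is
$$
c_d^*=\frac{-\log w_*}{(1-w_*)^d}, \qmq{where $w_* \in (0,1)$ solves} (d+1)(1-w)+(1+dw)\log w=0.
$$

\begin{theorem} \label{thm:betti}
Fix $d \ge 2$, $c>0$ and a field $\mathbb{F}$, and let $\beta_n$ be the $(d-1)$st Betti number of $X_d(n,c/n)$ over $\mathbb{F}$. If
\begin{equation} \label{nojump}
\lim_{h \downarrow 0}\limsup_{n \rightarrow \infty}\left(s_n(c+h)-s_n(c)\right)=0,
\end{equation}
then $\Var(\beta_n)$ is of order $n^d$ and $d_K(\beta_n) \rightarrow 0$. For $\mathbb{F}=\mathbb{Q}$ or $\mathbb{R}$, condition (\ref{nojump}) holds for every $c \not = c_d^*$.
\end{theorem}

We do not treat $c=c_d^*$, nor verify (\ref{nojump}) in positive characteristic. No such restriction applies to Corollary \ref{cor:acycle}.

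To describe the process formally, attach to each $i \in S$ an independent unit rate Poisson process on $(0,\infty)$, and regard these together as one process $\eta$ on $S \times (0,\infty)$. Let $\xi_i$ be the time of the first point of $i$. We take
\begin{equation} \label{def:phi}
X_i=\varphi(\xi_i), \qmq{where $\varphi(0)=0$ and} 0 \le \varphi(t)-\varphi(s) \le t-s \qmq{for $s \le t$.}
\end{equation}
The choices $\varphi(t)=t$ and $\varphi(t)=1-e^{-t}$ give exponential and uniform weights. For any such $\varphi$ the basis ${\cal B}$ chosen greedily in the order of the $\xi_i$ has minimal weight, and we use it in (\ref{def:Y}). The flat spanned by time $t$, and the time at which $i$ is first spanned, are
$$
F_t=\cl\{i: \xi_i \le t\} \qmq{and} \tau_i=\inf\{t: i \in F_t\} \le \xi_i.
$$

Our approach follows the one used by Goldstein and Zhang [\ref{GZ}] for the lightbulb process. They construct a monotone size bias coupling by interchanging two switches. Monotonicity then allows the coupling identity to serve twice, first in Stein's equation and then as a concentration inequality for the term in which the indicator test function jumps. What is left is the variance of a conditional increment. Here we bias $\eta$, rather than $Y$, by adding one point. This lowers one weight, changes ${\cal B}$ by at most one interchange, and can only decrease $Y$. Our increments are unbounded, so the concentration inequality of [\ref{GZ}] is used in a weighted form. That device is due to Shao and Zhang [\ref{SZ}] for exchangeable pairs, and was carried to Poisson space in [\ref{LPY}].

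The new step is the bound on the variance terms, which in [\ref{GZ}] comes from the spectral decomposition of the chain. Adding a point at $j$ may change the times $\tau_i$ of a great many elements $i$, with no locality of any kind. By the exchange axiom, however, the elements affected at time $t$ are exactly those whose arrival at that time would span $j$. Their number is thus the hazard rate of $\tau_j$, and the total effect is at most an integrated hazard, which is a standard exponential variable.

Section \ref{sec:mono} gives a bound to the normal for monotone couplings. In Section \ref{sec:normal} we apply it, first to minimal weights and then to ranks, and prove the results above. The facts needed there on the times $\tau_i$ and their interaction are proved in Section \ref{sec:exch}.

\section{Monotone Couplings} \label{sec:mono}
We write $x=(i,t)$ and $y=(j,s)$ for points of $S \times (0,\infty)$, and $\int dx$ for $\sum_i \int_0^\infty dt$. For a functional $Q$ of $\eta$ let $D_xQ=Q(\eta+x)-Q(\eta)$, where $\eta+x$ is $\eta$ with the point $x$ added. Let $\G_t$ be generated by the points with times in $(0,t)$. Conditional expectations given $\G_t$ are always computed by keeping those points and integrating over an independent copy of the rest. They are then defined for every configuration, and $D_y$ may be applied to them.

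We use three standard facts, for which see [\ref{La}] and [\ref{LaPe}]. The first is Mecke's formula: for measurable $v_x(\eta)$, nonnegative or integrable,
\begin{equation} \label{mecke}
E\sum_{x \in \eta}v_x(\eta)=E\int v_x(\eta+x)\,dx.
\end{equation}
The second is that for square integrable $Q$ and $Q'$,
\begin{equation} \label{cov}
\mathrm{Cov}(Q,Q')=E\int E[D_xQ|\G_t]\,E[D_xQ'|\G_t]\,dx,
\end{equation}
and hence, by Jensen's inequality,
\begin{equation} \label{poincare}
\int (ED_xQ)^2dx \le \Var(Q) \le E\int (D_xQ)^2dx.
\end{equation}
The third concerns the Skorohod integral, given for $u$ with $E\int |u_x|dx<\infty$ by
$$
\delta(u)=\sum_{x \in \eta}u_x(\eta-x)-\int u_x(\eta)\,dx.
$$
It satisfies
\begin{equation} \label{skorohod}
E\delta(u)^2 \le E\int u_x^2\,dx+E\iint (D_yu_x)^2\,dx\,dy.
\end{equation}

The next lemma takes the place of Lemma 2.1 of [\ref{GZ}].

\begin{lemma} \label{lem:conc}
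Let $Y$ be a functional of $\eta$ with $G_x=-D_xY \ge 0$, and let $u_x \ge 0$ satisfy $E\int u_xdx<\infty$. Then for every nondecreasing $g$ with $|g| \le 1$,
$$
0 \le E\int u_x\left(g(Y)-g(Y-G_x)\right)dx \le E|\delta(u)|.
$$
In particular $E\int u_x \ind_{\{z<Y \le z+G_x\}}dx \le E|\delta(u)|$ for all $z \in \mathbb{R}$.
\end{lemma}

\proof The integrand is nonnegative. As $Y-G_x=Y(\eta+x)$, formula (\ref{mecke}) gives
$$
E\int u_x\, g(Y-G_x)\,dx=E\Big(g(Y)\sum_{x \in \eta}u_x(\eta-x)\Big).
$$
The expectation to be bounded therefore equals $-E[g(Y)\delta(u)]$. For the last claim take $g=\ind_{(z,\infty)}$. \bbox

\medskip
The resulting bound is a variant, based on (\ref{cov}), of one in [\ref{LPY}].

\begin{theorem} \label{thm:mono}
Let $Y$ be a functional of $\eta$ with variance $\sigma^2 \in (0,\infty)$, and suppose that $G_x=-D_xY \ge 0$ and $E\int G_x^2dx<\infty$. Let
$$
J_x=E[G_x|\G_t], \qquad u_x=J_xG_x \qmq{and} T=\int u_x\,dx.
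$$
Then $ET=\sigma^2$ and
$$
d_K(Y) \le \frac{\Delta+\Gamma}{\sigma^2}, \qmq{where} \Delta=\sqrt{\Var(T)} \qmq{and} \Gamma=E|\delta(u)|.
$$
\end{theorem}

\proof That $ET=\sigma^2$ follows from (\ref{cov}). Let $W=(Y-EY)/\sigma$, fix $z$, and let $f$ be the bounded solution of
\begin{equation} \label{stein}
f'(w)=wf(w)+\ind_{\{w \le z\}}-P(Z \le z).
\end{equation}
By Lemma 2.3 of [\ref{CGS}], $|f'| \le 1$, and $g_1(w)=wf(w)$ is nondecreasing with $|g_1| \le 1$. Applying (\ref{cov}) to $W$ and $f(W)$ gives
$$
E[Wf(W)]=\frac{1}{\sigma^2}E\int J_x\int_0^{G_x}f'(W-v/\sigma)\,dv\,dx.
$$
Set $g_2=\ind_{(z,\infty)}$. By (\ref{stein}), $f'$ differs from $g_1-g_2$ by a constant, and so
\begin{equation} \label{decomp}
P(W \le z)-P(Z \le z)=E\left[f'(W)\left(1-\frac{T}{\sigma^2}\right)\right]+\frac{R_1-R_2}{\sigma^2},
\end{equation}
where
$$
R_k=E\int J_x\int_0^{G_x}\left(g_k(W)-g_k(W-v/\sigma)\right)dv\,dx.
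$$
The first term in (\ref{decomp}) is at most $\Delta/\sigma^2$ in absolute value. Since $g_k$ is nondecreasing, Lemma \ref{lem:conc} yields
$$
0 \le R_k \le E\int u_x\left(g_k(W)-g_k(W-G_x/\sigma)\right)dx \le \Gamma.
$$
Hence $|R_1-R_2| \le \Gamma$, and the proof is finished. \bbox

\section{Normal approximation of $Y$} \label{sec:normal}
We first compute the effect of adding one point, and then a second. Write
\begin{equation} \label{def:par}
i \parallel_v j \qmq{when} i \in \cl(F_v \cup \{j\}) \setminus F_v.
\end{equation}

\begin{lemma} \label{lem:coupling}
With weights given by (\ref{def:phi}),
\begin{equation} \label{Yint}
Y=\int_0^\infty (r-\rk(F_v))\varphi'(v)\,dv,
\end{equation}
and for $x=(i,t)$ and $y=(j,s)$,
\begin{equation} \label{Ga}
G_x:=-D_xY=(\varphi(\tau_i)-\varphi(t))_+ \qmq{and}
a_{xy}:=-D_yG_x=\int_{\max(s,t)}^\infty \ind_{\{i \parallel_v j\}}\varphi'(v)\,dv.
\end{equation}
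\end{lemma}

\proof The greedy basis has $r-\rk(F_v)$ elements with $\xi_i>v$, which gives (\ref{Yint}). Adding $x$ replaces $F_v$ by $\cl(F_v \cup \{i\})$ for $v \ge t$, and this raises the rank by $\ind_{\{i \not \in F_v\}}$. Thus
$$
G_x=\int_t^\infty \ind_{\{i \not \in F_v\}}\varphi'(v)\,dv,
$$
which is the first formula in (\ref{Ga}). Adding $y$ turns this indicator from one to zero exactly when $v \ge s$ and $i \parallel_v j$. \bbox

\subsection{Minimal weights}
Define the exchange matrix, its row sums and its conditional version by
\begin{equation} \label{def:AB}
A_{ij}=\int_0^\infty \ind_{\{i \parallel_v j\}}dv, \qquad H_j=\sum_{i \in S}A_{ij}, \qquad
B_{ij}(t)=E\left[\int_t^\infty \ind_{\{i \parallel_v j\}}dv \,\Big|\, \G_t\right].
\end{equation}
The following facts, valid for all integers $k \ge 1$, are proved in Lemmas \ref{lem:tau} and \ref{lem:exch}:
\begin{gather}
E\tau_i=p_i, \qquad E[(\tau_i-t)_+|\G_t] \le p_i\ind_{\{t \le \tau_i\}}, \qquad E\tau_i^k \le k!\,p_i^k; \label{fact:tau}\\
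A_{ij}=A_{ji} \le \tau_i, \qquad \tau_i=\tau_j \mbox{ whenever } A_{ij}>0, \qquad EH_j^k=k!; \label{fact:A}\\
B_{ij}(t)=B_{ji}(t) \le p_i, \qquad \sum_{i \in S}B_{ij}(t)=\ind_{\{t \le \tau_j\}}. \label{fact:B}
\end{gather}

\begin{lemma} \label{lem:Delta}
For any $\varphi$ as in (\ref{def:phi}), with $\Lambda=\sum_i p_i^5$, the terms in Theorem \ref{thm:mono} satisfy
$$
\Delta \le (\sqrt{580}+\sqrt{120})\sqrt{\Lambda} \qmq{and} \Gamma \le \sqrt{72\Lambda}.
$$
\end{lemma}

\proof Since $0 \le \varphi' \le 1$, by (\ref{Ga}) and (\ref{fact:tau}) we have
\begin{equation} \label{GJ}
G_x \le (\tau_i-t)_+ \qmq{and} J_x \le p_i\ind_{\{t \le \tau_i\}}.
\end{equation}
As $J_x$ depends only on the points before time $t$, the quantity $b_{xy}:=-D_yJ_x$ equals $\ind_{\{s<t\}}E[a_{xy}|\G_t]$. Hence
\begin{equation} \label{ab}
0 \le a_{xy} \le A_{ij}\ind_{\{t<\tau_i,\,s<\tau_j\}} \qmq{and} 0 \le b_{xy} \le B_{ij}(t)\ind_{\{s<t\}}.
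\end{equation}
Both factors of $u_x=J_xG_x$ are nonnegative and decrease when $y$ is added, so
\begin{equation} \label{Du}
0 \le -D_yu_x \le J_xa_{xy}+G_xb_{xy}.
\end{equation}

We begin with $\Delta$. By (\ref{poincare}), (\ref{Du}) and Minkowski's inequality, $\Delta \le \sqrt{I_1}+\sqrt{I_2}$, where
$$
I_1=E\int\left(\int J_xa_{xy}\,dx\right)^2dy \qmq{and} I_2=E\int\left(\int G_xb_{xy}\,dx\right)^2dy.
$$
By (\ref{GJ}), (\ref{ab}) and the second statement in (\ref{fact:A}),
$$
\int J_xa_{xy}\,dx \le \ind_{\{s<\tau_j\}}\sum_i p_i\tau_iA_{ij}=\ind_{\{s<\tau_j\}}\,\tau_j\sum_i p_iA_{ij}.
$$
Let $K_j=\sum_i p_i^5A_{ij}$. H\"older's inequality gives $\sum_i p_iA_{ij} \le H_j^{4/5}K_j^{1/5}$, and a second application gives
$$
I_1 \le E\sum_j \tau_j^3H_j^{8/5}K_j^{2/5} \le \Big(\sum_j E\tau_j^5H_j^{8/3}\Big)^{3/5}\Big(\sum_j EK_j\Big)^{2/5}.
$$
By the symmetry of $A$ we have $\sum_j EK_j=\sum_i p_i^5EH_i=\Lambda$. Next, since $5+8/3 \le 8$, the moment bounds in (\ref{fact:tau}) and (\ref{fact:A}) yield
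$$
E\tau_j^5H_j^{8/3} \le \|\tau_j\|_8^5\,\|H_j\|_8^{8/3} \le 8!\,p_j^5.
$$
Therefore $I_1 \le (8!)^{3/5}\Lambda \le 580\Lambda$.

For $I_2$, let $\overline{B}_{ij}=\int_0^\infty B_{ij}(t)dt$. By (\ref{fact:B}) this matrix is symmetric with $\sum_i \overline{B}_{ij}=\tau_j$, and $B_{ij}(t)=0$ for $t>\tau_j$. Hence
$$
\left(\int G_xb_{xy}\,dx\right)^2 \le \ind_{\{s<\tau_j\}}\Big(\sum_i \tau_i\overline{B}_{ij}\Big)^2
\le \ind_{\{s<\tau_j\}}\,\tau_j\sum_i \tau_i^2\overline{B}_{ij}.
$$
Integrating over $y$, and using $\tau_i^2\tau_j^2 \le (\tau_i^4+\tau_j^4)/2$ and symmetry, we obtain
$$
I_2 \le E\sum_{i,j}\tau_i^2\tau_j^2\,\overline{B}_{ij} \le E\sum_j \tau_j^5 \le 120\Lambda.
$$
This proves the bound on $\Delta$.

For $\Gamma$, by (\ref{skorohod}) and (\ref{Du}) we have $\Gamma^2 \le E\int u_x^2dx+(\sqrt{I_3}+\sqrt{I_4})^2$, where
$$
I_3=E\iint J_x^2a_{xy}^2\,dx\,dy \qmq{and} I_4=E\iint G_x^2b_{xy}^2\,dx\,dy.
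$$
From (\ref{GJ}), $E\int u_x^2dx \le \sum_i p_i^2E\tau_i^3/3 \le 2\Lambda$. From (\ref{fact:A}),
$$
I_3 \le E\sum_{i,j}p_i^2\tau_i\tau_jA_{ij}^2 \le \sum_i p_i^2E\tau_i^3H_i \le \sum_i p_i^2\|\tau_i\|_4^3\|H_i\|_4 \le 24\Lambda.
$$
From (\ref{fact:B}), $\sum_j B_{ij}(t)^2 \le p_i\ind_{\{t \le \tau_i\}}$, so that
$$
I_4 \le E\sum_i \tau_i^2\int_0^\infty t\sum_j B_{ij}(t)^2\,dt \le \frac{1}{2}\sum_i p_iE\tau_i^4 \le 12\Lambda.
$$
Since $2+(\sqrt{24}+\sqrt{12})^2<72$, the lemma follows. \bbox

\medskip
The hypotheses of Theorem \ref{thm:mono} hold by (\ref{Ga}) and (\ref{GJ}), and $\sqrt{580}+\sqrt{120}+\sqrt{72}<44$. We have thus proved the following bound.

\begin{theorem} \label{thm:lip}
For any loopless matroid, and any $\varphi$ as in (\ref{def:phi}) for which $\Var(Y)>0$,
$$
d_K(Y) \le \frac{44}{\Var(Y)}\Big(\sum_{i \in S}p_i^5\Big)^{1/2}.
$$
\end{theorem}

\noindent {\em Proof of Theorem \ref{thm:main}.} By (\ref{GJ}) and (\ref{fact:tau}),
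$$
\sigma^2=E\int J_xG_x\,dx \le \frac{1}{2}\sum_i p_iE\tau_i^2 \le \sum_i p_i^3.
$$
For the lower bound let $q_i=E\varphi(\tau_i)$. Since $\varphi(t) \le t$ we have $EG_x \ge (q_i-t)_+$, and (\ref{poincare}) gives $\sigma^2 \ge \sum_i q_i^3/3$. For exponential weights $q_i=p_i$. For uniform weights $q_i=\int_0^\infty e^{-t}P(\tau_i>t)dt$, and by (\ref{fact:tau}),
$$
p_i-q_i=\int_0^\infty e^{-t}E(\tau_i-t)_+\,dt \le p_iq_i.
$$
Hence $q_i \ge p_i/(1+p_i) \ge p_i/2$. The variance bounds follow, and Theorem \ref{thm:lip} then gives the bounds on $d_K(Y)$.

If $M$ is transitive then $p_i=r/|S|$ for all $i$, and $L=r^{-1/2}$. In general Lemma \ref{lem:strength} gives $L \le 11/(\kappa(\sum_i p_i^3)^{1/2})$. The sum is at least $\sigma^2$, and also at least $r^3/|S|^2$ by convexity, which proves (\ref{main:L}).

In (\ref{main:equiv}) we now know that the third condition implies the second, and the second the first. It remains to rule out that $d_K(Y) \rightarrow 0$ along a subsequence on which $\kappa\sigma \le C$ for some constant $C$. Let $F$ attain the minimum in (\ref{def:kappa}), and set $k=r-\rk(F) \ge 1$ and $m=|S \setminus F|=\kappa k$. Every basis has at least $k$ elements outside $F$, so $\sum_{i \not \in F}p_i \ge k$, and by convexity
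$$
3\sigma^2 \ge \sum_{i \not \in F}p_i^3 \ge \frac{k^3}{m^2}=\frac{k}{\kappa^2}.
$$
Thus $k \le 3C^2$ and $m\sigma=k\kappa\sigma \le 3C^3$.

For $z>0$, the event that all $m$ weights outside $F$ exceed $z\sigma$ has probability $e^{-mz\sigma}$. By lack of memory, conditioning on it has the same effect as adding $z\sigma$ to each of those weights, which raises the weight of every basis by at least $z\sigma$. Therefore
$$
P(Y>EY+z\sigma) \ge e^{-3C^3z}P(Y>EY).
$$
In the limit we would have $P(Z>z) \ge e^{-3C^3z}/2$ for all $z>0$, which is false. \bbox

\medskip
\noindent {\em Proof of Corollary \ref{cor:acycle}.} Spanning acycles are the bases of the matroid formed by the boundaries of the $d$-faces. It has rank ${n-1 \choose d}$ over every field, and permutations of the vertices act transitively on its elements. Hence $p_i=(d+1)/n$, and the first part follows.

For the second part, a set of edges of rank $r-k$, $k \ge 1$, splits the vertices into $k+1$ components, and at least $\lambda(k+1)/2$ edges join different components. So $\kappa \ge \lambda/2$. Now use (\ref{main:L}) with $r=n-1$ and $|S|/r \le \bar{d}$. \bbox

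\subsection{Ranks}
The corank $r-\rk(F_t)$ has the form (\ref{Yint}) with a step function for $\varphi$, so Theorem \ref{thm:lip} does not apply to it directly. Some further condition is needed: for the uniform matroid the rank is a truncated binomial variable, which need not be close to normal. It is enough that the law of $\tau_i$ should put little mass just after $t$.

\begin{theorem} \label{thm:rank}
Consider a sequence of transitive matroids with $r \rightarrow \infty$. Let $p=r/|S|$, let $\tau$ denote any one of the $\tau_i$, and let the times $t=t_n$ be such that $t/p$ has a limit in $(0,\infty)$. If
$$
\liminf_{n \rightarrow \infty}P(\tau>t)>0 \qmq{and} \lim_{h \downarrow 0}\limsup_{n \rightarrow \infty}P(t<\tau \le t+hp)=0,
$$
then $R=r-\rk(F_t)$ has variance of order $r$, and $d_K(R) \rightarrow 0$.
\end{theorem}

\proof For $y=(j,s)$ we have $D_yR=-\ind_{\{s \le t<\tau_j\}}$. So (\ref{poincare}) gives
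$$
|S|\,t\,P(\tau>t)^2 \le \Var(R) \le |S|\,t.
$$
As $|S|t=rt/p$, the variance is of order $r$, say $\Var(R) \ge br$ with $b>0$ for all large $n$.

Fix $h>0$, let $\epsilon=hp$, and let $Y$ be given by (\ref{Yint}) with $\varphi(v)=\min(\epsilon,(v-t)_+)$. Set $V=Y/\epsilon$, the average of the corank over $[t,t+\epsilon]$. By (\ref{Ga}),
$$
|D_y(R-V)| \le \ind_{\{s \le t<\tau_j \le t+\epsilon\}}+\ind_{\{t<s<t+\epsilon\}},
$$
and hence by (\ref{poincare}),
$$
\Var(R-V) \le r\gamma_n(h), \qmq{where} \gamma_n(h)=\frac{t}{p}P(t<\tau \le t+hp)+h.
$$
By hypothesis $\limsup_n \gamma_n(h) \rightarrow 0$ as $h \downarrow 0$. For small $h$ and all large $n$ we therefore have $\Var(V) \ge br/4$, and Theorem \ref{thm:lip} gives
$$
d_K(V)=d_K(Y) \le \frac{44\,p^2\sqrt{r}}{\epsilon^2\Var(V)} \le \frac{176}{bh^2\sqrt{r}} \rightarrow 0.
$$
The standardized versions of $R$ and $V$ differ in $L^2$ by at most $2(\gamma_n(h)/b)^{1/2}$. Letting $n \rightarrow \infty$ and then $h \downarrow 0$ shows that the standardized $R$ converges in distribution to $Z$, and so $d_K(R) \rightarrow 0$. \bbox

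\medskip
\noindent {\em Proof of Theorem \ref{thm:betti}.} Take the matroid of $d$-faces, for which $p=(d+1)/n$, and let $t=-\log(1-c/n)$. The faces with $\xi_i \le t$ are those of $X_d(n,c/n)$, and $\beta_n=r-\rk(F_t)$. Also $t/p \rightarrow c/(d+1)$.

Fix a $(d-1)$-face of $i$. If none of the $n-d$ faces of dimension $d$ containing it is present, then $i \not \in F_t$. Hence $P(\tau>t) \ge (1-c/n)^{n-d} \rightarrow e^{-c}$. Further, $t+hp \le -\log(1-(c+(d+1)h)/n)$, so
$$
P(t<\tau \le t+hp) \le s_n(c+(d+1)h)-s_n(c).
$$
Theorem \ref{thm:rank} now yields the first claim.

Ranks over $\mathbb{Q}$ and $\mathbb{R}$ agree. The shadow of a complex is the set of $d$-faces that it spans but does not contain. Linial and Peled [\ref{LP}] prove that over $\mathbb{R}$ the proportion of $d$-faces in the shadow of $X_d(n,c/n)$ converges in probability to $0$ when $c<c_d^*$, and to $(1-w_c)^{d+1}$ when $c>c_d^*$, where $w_c$ is the smallest root in $(0,1)$ of $w=e^{-c(1-w)^d}$. By symmetry, and as a given face is present with probability $c/n$, the same limits hold for $s_n(c)$.

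The equation for $w_c$ reads $c=-\log w/(1-w)^d$. On $(0,1)$ the right side decreases strictly from infinity to a single minimum and then increases, and $c_d^*$ is one of its values. So $w_c$ is continuous for $c>c_d^*$, and (\ref{nojump}) holds for all $c \not = c_d^*$. \bbox

\section{The Exchange Matrix} \label{sec:exch}
Let $F_{t-}=\cl\{i:\xi_i<t\}$. We will use (\ref{mecke}) for functions $v_x$ that depend only on the points before time $t$, in which case it reads
\begin{equation} \label{comp}
E\sum_{x \in \eta}v_x=E\int v_x\,dx.
\end{equation}
Inside integrals over time $F_{t-}$ may be replaced by $F_t$.

The first lemma expresses that an earlier start can only help to span an element. Monotonicity of this kind was used by Aldous [\ref{Al}] to bound variances of hitting times for increasing set valued chains.

\begin{lemma} \label{lem:tau}
The times $\tau_i$ satisfy (\ref{fact:tau}).
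\end{lemma}

\proof The element $i$ lies in ${\cal B}$ exactly when $\eta$ has a point $(i,t)$ with $i \not \in F_{t-}$, and there is at most one such point. By (\ref{comp}), $p_i=E\int_0^\infty \ind_{\{i \not \in F_t\}}dt=E\tau_i$.

Let $\tau_i'$ be the time at which $i$ is first spanned when the points before $t$ are discarded and the others are shifted back by $t$. Then $\tau_i'$ is independent of $\G_t$, has the law of $\tau_i$, and satisfies $(\tau_i-t)_+ \le \tau_i'\ind_{\{t \le \tau_i\}}$. As $\{t \le \tau_i\}=\{i \not \in F_{t-}\} \in \G_t$, the second statement follows. It implies that for $k \ge 1$,
$$
E\tau_i^{k+1}=(k+1)k\int_0^\infty t^{k-1}E(\tau_i-t)_+\,dt \le (k+1)\,p_i\,E\tau_i^k,
$$
and the third statement follows by induction. \bbox

\begin{lemma} \label{lem:exch}
The quantities in (\ref{def:AB}) satisfy (\ref{fact:A}) and (\ref{fact:B}).
\end{lemma}

\proof The exchange axiom states that $i \in \cl(F \cup \{j\}) \setminus \cl(F)$ implies $j \in \cl(F \cup \{i\}) \setminus \cl(F)$. So the relation (\ref{def:par}) is symmetric, and so are $A$ and $B(t)$. If $i \parallel_v j$ then neither element lies in $F_v$, and a flat containing $F_v$ contains both of them or neither. Hence $v<\tau_i=\tau_j$. This gives the first two statements in (\ref{fact:A}), and also $B_{ij}(t) \le E[(\tau_i-t)_+|\G_t] \le p_i$.

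Let $h_j(v)=\sum_i \ind_{\{i \parallel_v j\}}$, which vanishes for $v \ge \tau_j$. Almost surely no two points of $\eta$ have the same time. A point $(i,v)$ then causes $j$ to become spanned exactly when $j \in \cl(F_{v-} \cup \{i\}) \setminus F_{v-}$, that is, by exchange, when $i \in \cl(F_{v-} \cup \{j\}) \setminus F_{v-}$. As $j$ is not a loop there is precisely one such point, and its time is $\tau_j$. Thus by (\ref{comp}), for any $w(v) \ge 0$ depending only on the points before time $v$,
\begin{equation} \label{hazard}
Ew(\tau_j)=E\int_0^\infty w(v)h_j(v)\,dv.
\end{equation}
Taking $w(v)=(\int_0^v h_j(s)ds)^k$ gives $EH_j^k=EH_j^{k+1}/(k+1)$ for all $k \ge 0$, and so $EH_j^k=k!$.

Lastly, fix the points before time $t$ and apply the same argument to the others, with $w=1$. The number of points at times $v \ge t$ that cause $j$ to become spanned is $\ind_{\{t \le \tau_j\}}$, so
$$
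\sum_i B_{ij}(t)=E\left[\int_t^\infty h_j(v)\,dv\,\Big|\,\G_t\right]=\ind_{\{t \le \tau_j\}},
$$
which completes the proof of (\ref{fact:B}). \bbox

\medskip
We finish with the inequality used to prove (\ref{main:L}).

\begin{lemma} \label{lem:strength}
With $\kappa$ given by (\ref{def:kappa}), $\sum_i p_i^5 \le 120\,\kappa^{-2}\sum_i p_i^3$.
\end{lemma}

\proof Let $m(t)=E|S \setminus F_t|=\sum_i P(\tau_i>t)$, and
$$
m_k=\int_0^\infty t^km(t)\,dt=\frac{1}{k+1}\sum_i E\tau_i^{k+1}.
$$
The rank of $F_v$ rises by one at each point $(i,v)$ with $i \not \in F_{v-}$, and at no other time. So (\ref{comp}) gives $E(r-\rk(F_t))=\int_t^\infty m(v)dv$. By (\ref{def:kappa}), therefore,
$$
m(t) \ge \kappa\int_t^\infty m(v)\,dv.
$$
Multiplying by $t^k$ and integrating yields $m_{k+1} \le (k+1)m_k/\kappa$. Now by Jensen's inequality and (\ref{fact:tau}),
$$
\sum_i p_i^5 \le 5m_4 \le \frac{60\,m_2}{\kappa^2}=\frac{20}{\kappa^2}\sum_i E\tau_i^3 \le \frac{120}{\kappa^2}\sum_i p_i^3,
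$$
as required. \bbox

\section*{Bibliography}
\begin{enumerate}
\item \label{Al} Aldous, D. (2016). Weak concentration for first passage percolation times, graph coverage times, and general set-valued increasing Markov processes. {\em ALEA} {\bf 13}, 925--940.

\item \label{CS} Chatterjee, S. and Sen, S. (2017). Minimal spanning trees and Stein's method. {\em Ann. Appl. Probab.} {\bf 27}, 1588--1645.

\item \label{CGS} Chen, L.H.Y., Goldstein, L. and Shao, Q.M. (2011). Normal Approximation by Stein's Method. Springer.

\item \label{Fr} Frieze, A. (1985). On the value of a random minimum spanning tree problem. {\em Discrete Appl. Math.} {\bf 10}, 47--56.

\item \label{GZ} Goldstein, L. and Zhang, H. (2010). A Berry Esseen theorem for the lightbulb process. arXiv preprint. Published in {\em Adv. Appl. Probab.} {\bf 43} (2011), 875--898.

\item \label{HK} Hino, M. and Kanazawa, S. (2019). Asymptotic behavior of lifetime sums for random simplicial complex processes. {\em J. Math. Soc. Japan} {\bf 71}, 765--804.

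\item \label{HS} Hiraoka, Y. and Shirai, T. (2017). Minimum spanning acycle and lifetime of persistent homology in the Linial--Meshulam process. {\em Random Structures Algorithms} {\bf 51}, 315--340.

\item \label{Ja} Janson, S. (1995). The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph. {\em Random Structures Algorithms} {\bf 7}, 337--355.

\item \label{Kal} Kalai, G. (1983). Enumeration of $\mathbb{Q}$-acyclic simplicial complexes. {\em Israel J. Math.} {\bf 45}, 337--351.

\item \label{KTY} Kanazawa, S., Trinh, K.D. and Yogeshwaran, D. (2023). Normal approximation for statistics of randomly weighted complexes. arXiv preprint.

\item \label{LPY} Lachi\`eze-Rey, R., Peccati, G. and Yang, X. (2022). Quantitative two-scale stabilization on the Poisson space. {\em Ann. Appl. Probab.} {\bf 32}, 3085--3145.

\item \label{La} Last, G. (2016). Stochastic analysis for Poisson processes. In {\em Stochastic Analysis for Poisson Point Processes}, G. Peccati and M. Reitzner eds., Springer, 1--36.

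\item \label{LaPe} Last, G. and Penrose, M. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. {\em Probab. Theory Related Fields} {\bf 150}, 663--690.

\item \label{LM} Linial, N. and Meshulam, R. (2006). Homological connectivity of random 2-complexes. {\em Combinatorica} {\bf 26}, 475--487.

\item \label{LP} Linial, N. and Peled, Y. (2016). On the phase transition in random simplicial complexes. {\em Ann. of Math.} {\bf 184}, 745--773.

\item \label{Ox} Oxley, J. (2011). Matroid Theory, second edition. Oxford University Press.

\item \label{SZ} Shao, Q.M. and Zhang, Z.S. (2019). Berry--Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. {\em Ann. Probab.} {\bf 47}, 61--108.

\item \label{STY} Skraba, P., Thoppe, G. and Yogeshwaran, D. (2020). Randomly weighted $d$-complexes: minimal spanning acycles and persistence diagrams. {\em Electron. J. Combin.} {\bf 27}(2), P2.11.
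\end{enumerate}

\end{document}
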